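# Fair Regression under Equalized Odds: When It Is Possible and What It Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when an informative regression predictor can satisfy equalized odds, allowing randomization and use of the protected attribute. Suppose the response follows a one-parameter exponential family whose natural parameter is bounded and has a regular density in each group. Then such a predictor exists if and only if the support of the response is sparse in the sense of Müntz, as in classification, or the group-wise response densities have a common complex zero. Common zeros are exceptional. Hence in Gaussian, Poisson and gamma regression, every exactly fair predictor is generically independent of the response. When there are $d$ common zeros, an optimal fair predictor solves a finite-dimensional problem and takes at most $d+1$ values. For Gaussian noise we also find the generic cost of approximate fairness. At violation level $\varepsilon$, the largest improvement over a constant prediction is of exact order $\{\log\log(1/\varepsilon)/\log(1/\varepsilon)\}^2$, for squared, pinball, Huber and other convex losses.

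## 1 Introduction

Demographic parity requires a prediction to be independent of a protected attribute. Equalized odds (Hardt et al., 2016) requires this independence conditionally on the true response. Regression under the first criterion is well understood. The optimal predictor under squared loss comes from a Wasserstein barycenter (Chzhen et al., 2020; Le Gouic et al., 2020), and Feng et al. (2026) extend this description to general losses and exponential families. They close by asking whether a similar theory exists for equalized odds.

We answer this question for exponential families, and the answer differs sharply from the one for demographic parity. Let $X$ be uniform on $[-1,1]$, let $S$ be a fair coin, let $\xi$ be standard normal, all independent, and put
$$Y=X+aS+\xi .$$
For every $a\ne0$, however small, each randomized function of $(X,S)$ that satisfies equalized odds is independent of $Y$. Thus no fair predictor beats a constant under any loss.

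Our contributions are three-fold. First, we give a necessary and sufficient condition for an informative fair predictor to exist (Theorem 1). The impossibility half needs no single-index assumption. It covers any bounded outcome recorded with independent Gaussian error, whatever features are collected. Second, we find the optimal fair predictor for general losses when the response densities have finitely many common zeros (Theorem 2). Third, we determine the order of the fairness–accuracy frontier near exact fairness under Gaussian noise (Theorem 3). The frontier falls to zero only logarithmically, which reconciles exact impossibility with useful predictors that pass fairness tests.

### 1.1 Related works

For binary responses, equalized odds is achieved by randomized post-processing (Hardt et al., 2016). The classical impossibility theorems (Kleinberg et al., 2017; Chouldechova, 2017) show that it conflicts with a second criterion, such as calibration. Our impossibility theorem involves equalized odds alone.

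For real responses, Woodworth et al. (2017) treat jointly Gaussian variables, where the optimal fair predictor is linear; see also del Barrio et al. (2020). Mary et al. (2019) and Romano et al. (2020) propose training methods, and Xu (2026) studies the frontier through conditional mutual information. Wang et al. (2026) treat approximate demographic parity.

The closest work is Tang and Zhang (2022). They show that linear predictors fail in linear non-Gaussian models. Their Theorem 3 asserts, for continuous variables under mild dependence conditions, that a randomized fair predictor which is not independent of $(X,S)$ always exists. Example 3 below shows that this cannot hold in that generality.

A fair predictor is a common garbling of the group-wise experiments about $Y$, the object that Kolchinsky (2022) uses to define redundant information. Equation (5) below is a continuous analogue of Sylvester's resultant equation, whose link to common zeros goes back to Gohberg and Heinig (1976) for a different class of kernels. Theorem 2 uses the convexification argument of Kamenica and Gentzkow (2011). The proofs also use classical facts on entire functions (Levin, 1996), the $\bar\partial$ construction of Hörmander (1967), and the inequality of Glaeser (1963).

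## 2 Problem setup

Let $X$ be the features, $Y\in\mathbb R$ the response, and $S\in\{0,\dots,K-1\}$ the protected attribute, with $K\ge2$ groups of positive probability. A *predictor* is a real random variable $Z$ generated from $(X,S)$ and independent auxiliary randomness.

**Definition 1.** A predictor is *fair* if $Z\perp S\mid Y$. It is *informative* if it is not independent of $Y$.

**Assumption 1.** There is a real random variable $\Theta$ such that the law of $Y$ given $(X,S,\Theta)=(x,s,\theta)$ is
$$\exp\{\theta y-A_s(\theta)\}\,\lambda_s(dy). \tag{1}$$
The measures $\lambda_s$ have the same null sets, and their common support $\mathcal Y$ has at least two points. The law $\nu_s$ of $\Theta$ given $S=s$ has compact support in the interior of $\{A_s<\infty\}$.

The latent variable $\Theta$ need not be a function of $(X,S)$.

**Example 1 (Generalized regression).** Taking $\Theta=f^*(X,S)$ gives logistic, binomial, Poisson, negative binomial and gamma regression, with an arbitrary regression function of compact range.

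**Example 2 (Gaussian model).** Let $Y=M+\sigma_S\xi$, where $M$ is bounded, $\sigma_s>0$, and $\xi\sim N(0,1)$ is independent of $(X,S,M)$. Then (1) holds with $\Theta=M/\sigma_S^2$ and $\lambda_s=N(0,\sigma_s^2)$. The joint law of $(X,S,M)$ is unrestricted. For instance, $M$ may follow a heteroscedastic location-scale model with bounded terms.

Define
$$\mu_s(d\theta)=e^{-A_s(\theta)}\nu_s(d\theta),\qquad L_s(z)=\int e^{z\theta}\mu_s(d\theta),\quad z\in\mathbb C. \tag{2}$$
The function $L_s$ is entire, and on $\mathcal Y$ it is the $\lambda_s$-density of $Y$ in group $s$. In the Gaussian model, its zeros are the complex zeros of the Lebesgue density of $Y$ in that group. A *common zero* is a point where all $K$ functions $L_s$ vanish. Common zeros are non-real and come in conjugate pairs.

For a predictor $Z$ and a Borel set $B$, put
$$g_s^B(\theta)=\mathbb P(Z\in B\mid\Theta=\theta,S=s),\qquad N_s^B(z)=\int e^{z\theta}g_s^B(\theta)\,\mu_s(d\theta).$$
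Assumption 1 gives $Z\perp Y\mid(\Theta,S)$. By Bayes' formula,
$$\mathbb P(Z\in B\mid Y=y,S=s)=N_s^B(y)/L_s(y). \tag{3}$$

The next assumption is needed only to construct predictors.

**Assumption 2.** We have $\Theta=f^*(X,S)$. Each $\nu_s$ has a density $\dot\nu_s$ of bounded variation on $\mathbb R$. For some $C$ and almost every $\theta$, the smaller of the variations of $\dot\nu_s$ on $(-\infty,\theta]$ and on $[\theta,\infty)$ is at most $C\dot\nu_s(\theta)$.

This holds for every bounded unimodal density. It also holds for every density of bounded variation that is supported on an interval and bounded away from zero there.

## 3 Characterization of fair predictors

The size of the response space enters through the Müntz sum
$$\Sigma(\mathcal Y)=\sum_{y\in\mathcal Y}\frac1{1+|y|}. \tag{4}$$
It is finite in classification, and infinite for Gaussian, Poisson, negative binomial and gamma responses.

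**Theorem 1 (Attainability).** Let Assumption 1 hold.

1. If $\Sigma(\mathcal Y)=\infty$ and there is no common zero, then every fair predictor is independent of $(\Theta,S,Y)$.
2. If $\Sigma(\mathcal Y)<\infty$ or there is a common zero, then under Assumption 2 an informative fair predictor exists.

The mechanism is as follows. When $\Sigma(\mathcal Y)=\infty$, fairness and (3) force the identity
$$N_s^BL_0=N_0^BL_s\quad\text{on }\mathbb C. \tag{5}$$
The ratio in (3) can then have poles only at common zeros. Without poles it is an entire function, bounded on the real line, and we show that it grows too slowly to be nonconstant.

The condition in part 1 is generic.

**Proposition 1.** Let Assumption 1 hold. In the Gaussian model, replace $M$ by $M+a\mathbf 1\{S=1\}$. In a general model, replace $\nu_1$ by the law proportional to $e^{a\theta}\nu_1(d\theta)$. In both cases there is no common zero for all but countably many $a\in\mathbb R$. Moreover, for Lebesgue-almost every $a$ there are $c,p>0$ such that
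$$|\zeta-\zeta'|\ge c(1+|\zeta|)^{-p}\quad\text{whenever }L_0(\zeta)=0\text{ and }L_1(\zeta')=0. \tag{6}$$

**Example 3 (Uniform design).** In the model of the introduction, all zeros of $L_0$ lie on the imaginary axis; see Appendix A.1. The zeros of $L_1$ therefore have real part $a$. For every $a\ne0$, condition (6) holds and every fair predictor is independent of $(X,S,Y)$.

The same conclusion holds when $a=1$ and $S$ is uniform on $[0,1]$. For each $B$, Fubini's theorem gives (5) for any two values of $S$ in a set of full measure, and the proof of Theorem 1 applies to each such pair. This model meets the hypotheses of Theorem 3 of Tang and Zhang (2022).

We next describe the optimum when $\Sigma(\mathcal Y)=\infty$ and there are $d<\infty$ common zeros. Each is counted with its smallest multiplicity over the groups. Let $Q$ be the monic polynomial with these zeros, and set
$$\mathcal V=\{P/Q:\ P\text{ a real polynomial of degree at most }d\}.$$
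Under Assumption 2, each $h\in\mathcal V$ determines a unique $g_s^h\in L^\infty(\mu_s)$ with $\int e^{z\theta}g_s^h\,d\mu_s=h(z)L_s(z)$. It is given explicitly in (11).

Let predictions lie in a compact set $\mathcal A$. Let the loss $\mathcal L(q,y)$ be continuous in $q$, with $\mathbb E\sup_{q\in\mathcal A}|\mathcal L(q,Y)|<\infty$. Define
$$\mathcal K=\{h\in\mathcal V:h(0)=1,\ g_s^h\ge0\text{ for all }s\},\qquad \Phi(h)=\min_{q\in\mathcal A}\mathbb E[h(Y)\mathcal L(q,Y)].$$

**Theorem 2 (Optimal fair predictor).** In this setting, under Assumptions 1 and 2, the smallest risk of a fair predictor is
$$\min\Big\{\sum_{j=0}^d\pi_j\Phi(h_j):\ \pi_j\ge0,\ h_j\in\mathcal K,\ \sum_{j=0}^d\pi_jh_j\equiv1\Big\}. \tag{7}$$
Given a minimizer, let $q_j$ attain $\Phi(h_j)$. The predictor that outputs $q_j$ with probability $\pi_jg_S^{h_j}(f^*(X,S))$ is fair and optimal.

## 4 Risk minimization under approximate fairness

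We now work in the Gaussian model. Let $F_s(t\mid y)=\mathbb P(Z\le t\mid Y=y,S=s)$, and measure unfairness by
$$\Delta(Z)=\max_{s,s'}\ \sup_t\ \mathbb E\,\big|F_s(t\mid Y)-F_{s'}(t\mid Y)\big| .$$
This vanishes exactly for fair predictors.

The risk is $\mathcal R(Z)=\mathbb E\rho(Y-Z)$, where $\rho$ is convex, has at most polynomial growth, and tends to infinity at $\pm\infty$. This includes the squared, absolute, pinball and Huber losses. Let $q^\circ$ be the best constant prediction, and define
$$\Gamma(\varepsilon)=\mathcal R(q^\circ)-\inf\{\mathcal R(Z):\Delta(Z)\le\varepsilon\}.$$
For squared loss, $\Gamma(\varepsilon)/\operatorname{Var}(Y)$ is the largest attainable coefficient of determination.

A measure whose support has convex hull $[\theta^-,\theta^+]$ is *doubling at its endpoints* if the masses of $[\theta^+-t,\theta^+]$ and $[\theta^-,\theta^-+t]$ grow by at most a fixed factor whenever $t>0$ is doubled.

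**Assumption 3.** Condition (6) holds, and $\nu_0$ and $\nu_1$ are doubling at their endpoints.

**Theorem 3 (Sharp frontier).** Consider the Gaussian model. For all sufficiently small $\varepsilon>0$,
$$c\left(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right)^{2}\ \le\ \Gamma(\varepsilon)\ \le\ C\left(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right)^{2}.$$
The upper bound holds under Assumption 3. The lower bound holds under Assumption 2 and is achieved by an explicit two-valued predictor. The constants $c,C>0$ depend only on the model and on $\rho$.

**Remark 1.** The averaged total variation distance between the conditional laws of $Z$ dominates $\Delta$, and equals it for two-valued predictors. Theorem 3 therefore holds for that measure of unfairness too.

**Example 4 (Linear regression).** Let $Y=\beta^\top X+aS+\sigma\xi$, with $\beta\neq0$, $S$ binary, and $X$ independent of $S$ and uniform on a convex body. The density of $\beta^\top X$ is unimodal by the Brunn–Minkowski inequality. It is doubling at its endpoints because a cap of height $t$ contains a half-size copy of the cap of height $2t$. By Proposition 1, both bounds of Theorem 3 hold for almost every $a$. In Example 3 with binary $S$, they hold for every $a\ne0$.

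## 5 Statistical consequences

Theorem 3 limits both learning and auditing.

**Corollary 1.** Consider the Gaussian model, with $n$ large.

1. Let Assumption 3 hold and fix $\gamma>0$. Any learned predictor with $\Delta\le n^{-\gamma}$ improves on the best constant by at most $C_\gamma(\log\log n/\log n)^2$.
2. Under Assumption 2, some predictor improves on the best constant by $c(\log\log n/\log n)^2$ and has the following property. Every level-$\alpha$ test of $Z\perp S\mid Y$ based on $n$ independent copies of $(Z,S,Y)$ rejects it with probability at most $\alpha+1/n$. This holds even if the law of $(S,Y)$ is known to the test.

Thus a learning method whose violation tends to zero is asymptotically no better than a constant. Yet a predictor can retain a logarithmic advantage and pass audits of any given size.

## 6 Discussion

Under demographic parity, the optimal regression predictor keeps the ranking of individuals within each group. Under exact equalized odds, in the models studied here, it generically keeps nothing. The tolerance is therefore an essential part of the criterion, and Theorem 3 gives its price.

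Some restriction on the noise is necessary. Suppose $Y=f^*(X,S)+e$, with independent noise of density $\frac12\exp(-|t|)$. Suppose the group densities $w_s$ of $f^*$ are bounded, and bounded away from zero on a common interval $I$. The response densities satisfy $p_s-p_s''=w_s$. Let $h$ be $1/2$ plus a small smooth bump supported in $I$, and put $g_s=h-(2h'p_s'+h''p_s)/w_s$. Then $0\le g_s\le1$ and $hp_s-(hp_s)''=g_sw_s$. The predictor with $\mathbb P(Z=1\mid X,S)=g_S(f^*(X,S))$ thus has $\mathbb P(Z=1\mid Y,S)=h(Y)$, so it is fair and informative.

Some restriction on the latent variable is also necessary. Appendix A.2 weakens boundedness and describes the Gaussian exception. We have not classified general noise laws or found the frontier outside the Gaussian model. Nor have we shown how to learn the predictor of Theorem 3 from data.

## A Appendix

### A.1 Technical details

The constants $c,C>0$ depend only on the model and the loss, and may change from line to line. Fix $\tau$ with $|\Theta|\le\tau$, and let $[\theta_s^-,\theta_s^+]$ be the convex hull of the support of $\nu_s$. Write $D(z,r)$ for an open disc, $dA$ for area measure, and $\widehat\phi(z)=\int e^{z\theta}\phi(d\theta)$ for the transform of a function or measure. Set
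$$W_s(z)=\log L_s(\operatorname{Re}z)-\log|L_s(z)|\ \ge0 .$$

**Lemma 1.** As $R\to\infty$, $\int_{D(0,R)}W_s\,dA=o(R^3)$. If $\nu_s$ is doubling at its endpoints, the integral is $O(R^2)$.

*Proof.* By reflection, it suffices to treat $\operatorname{Re}z>0$. Put $F(z)=e^{-\theta_s^+z}L_s(z)$. For $x>0$, the function $z\mapsto F(x+z)/F(x)$ is bounded by one on the right half-plane, and its modulus at $it$ is $e^{-W_s(x+it)}$. The Poisson inequality at $z=R$ gives
$$\frac1{2\pi R}\int_{-R}^RW_s(x+it)\,dt\le\frac1\pi\int\frac{R\,W_s(x+it)}{R^2+t^2}\,dt\le\log\frac{F(x)}{F(x+R)} . \tag{8}$$
For $x\le R$, the right side is at most $\log\{F(0)/F(2R)\}$. This is $o(R)$ because $\theta_s^+$ lies in the support of $\mu_s$. Integrating over $0<x<R$ proves the first claim.

Since $e^{-A_s}$ is bounded above and below on $[\theta_s^-,\theta_s^+]$, doubling passes from $\nu_s$ to $\mu_s$. The formula
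$$F(x)=\int_0^\infty e^{-u}\mu_s([\theta_s^+-u/x,\theta_s^+])\,du$$
then gives $F(x)\le CF(2x)$. So the right side of (8) is at most $C\log(4R/x)$, whose integral over $(0,R)$ is $O(R)$. ∎

**Lemma 2.** Suppose $\Sigma(\mathcal Y)=\infty$ and there are $d<\infty$ common zeros. If $Z$ is fair, then for each $B$ the ratio $h^B=N_s^B/L_s$ does not depend on $s$ and belongs to $\mathcal V$.

*Proof.* By (3), the entire function $E=N_s^BL_0-N_0^BL_s$ vanishes $\lambda_0$-almost everywhere, hence on $\mathcal Y$. The function $e^{-2\tau z}E(z)$ is bounded on $\operatorname{Re}z>-1$, and $e^{2\tau z}E(z)$ is bounded on $\operatorname{Re}z<1$. As $\Sigma(\mathcal Y)=\infty$, the zeros violate Blaschke's condition in one of these half-planes. So $E\equiv0$, which is (5).

The order of a pole of $h^B$ is at most the order of the zero of each $L_s$ there. Hence $P=h^BQ$ is entire. Since $|N_0^B(z)|\le L_0(\operatorname{Re}z)$,
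$$\log^+|P(z)|\le W_0(z)+C\log(2+|z|).$$
The left side is subharmonic. Averaging over $D(z,|z|)$ and using Lemma 1 gives $\log^+|P(z)|=o(|z|)$.

On the real line $|P|\le|Q|$. By the Phragmén–Lindelöf theorem, $P(z)/(z+i)^d$ is bounded in the upper half-plane and $P(z)/(z-i)^d$ in the lower one. Thus $P$ is a polynomial of degree at most $d$, and it is real on $\mathbb R$. ∎

**Proof of Theorem 1.**

*Part 1.* Lemma 2 with $d=0$ gives $N_s^B=\pi(B)L_s$ for a constant $\pi(B)$. By uniqueness of Laplace transforms, $g_s^B=\pi(B)$ almost everywhere. Hence $Z\perp(\Theta,S)$. Together with $Z\perp Y\mid(\Theta,S)$, this proves the claim.

*Preliminaries for part 2.* Let $m_s$ be the density of $\mu_s$, and let $V_s^-(\theta)$ and $V_s^+(\theta)$ be its variations on $(-\infty,\theta]$ and $[\theta,\infty)$. Multiplying $\dot\nu_s$ by the smooth positive factor $e^{-A_s}$ increases these variations by at most a constant factor. Assumption 2 therefore gives
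$$m_s\le\min(V_s^-,V_s^+)\le Cm_s\quad\text{a.e.} \tag{9}$$
In particular, $m_s$ is bounded away from zero on compact subintervals of $(\theta_s^-,\theta_s^+)$.

Suppose $\phi$ is integrable, is supported in a compact interval, and has $\widehat\phi(\zeta)=0$. Integration by parts shows that $\widehat\phi(z)/(z-\zeta)$ is the transform of
$$(T_\zeta\phi)(\theta)=\int_\theta^\infty e^{\zeta(t-\theta)}\phi(t)\,dt=-\int_{-\infty}^\theta e^{\zeta(t-\theta)}\phi(t)\,dt, \tag{10}$$
which is supported in the same interval. The functions $V_s^\pm$ are monotone, so the two expressions in (10) show that $T_\zeta$ preserves the bound $|\phi|\le C\min(V_s^-,V_s^+)$, up to the constant.

Now let $h(z)=c_0+\sum c_{\zeta,j}(z-\zeta)^{-j}$ be a real rational function whose poles are common zeros, of no higher order than their multiplicities. By (9), the function
$$g_s^h=c_0+\sum c_{\zeta,j}\,T_\zeta^jm_s/m_s \tag{11}$$
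is real and bounded, and $g_s^h\mu_s$ has transform $hL_s$.

*The case $\Sigma(\mathcal Y)=\infty$ with a common zero $\zeta$.* Take $h(z)=(z-\zeta)^{-1}+(z-\bar\zeta)^{-1}$. For small $c$, let $Z$ be binary with $\mathbb P(Z=1\mid X,S)=\frac12+c\,g_S^h(\Theta)$. Then $\mathbb P(Z=1\mid Y,S)=\frac12+c\,h(Y)$, and $h$ is not constant on the infinite set $\mathcal Y$.

*The case $\Sigma(\mathcal Y)<\infty$.* We use Müntz's theorem on an arbitrary interval (Luxemburg and Korevaar, 1971). If distinct positive numbers $y_j$ satisfy $\sum(1+y_j)^{-1}<\infty$, the functions $e^{y_j\theta}$ do not span a dense subspace of $C(I)$, for any nondegenerate compact interval $I$.

By the Hahn–Banach theorem, there is a nonzero signed measure on an arbitrarily short interval whose transform vanishes at the positive points of $\mathcal Y$. By reflection there is another for the negative points. Convolve these two measures with the derivative of a narrow smooth bump, and translate the result into $(\theta_s^-,\theta_s^+)$. This gives a nonzero smooth function whose transform vanishes on $\mathcal Y$.

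Fix $y_0\in\mathcal Y$. Applying $T_{y_0}$ the appropriate number of times and rescaling gives a bounded $\phi_s$, compactly supported in $(\theta_s^-,\theta_s^+)$, with $\widehat\phi_s(y)=L_s(y_0)\mathbf 1\{y=y_0\}$ on $\mathcal Y$. Let $\mathbb P(Z=1\mid X,S)=\frac12+c\,\phi_S(\Theta)/m_S(\Theta)$. Then $\mathbb P(Z=1\mid Y,S)=\frac12+c\,\mathbf 1\{Y=y_0\}$. Since $\mathcal Y$ is discrete and has at least two points, $Z$ is informative. ∎

**Proof of Proposition 1.** Each modification translates the zero set of $L_1$ by $a$ or by $-a$. Both zero sets are countable, which proves the first claim.

By Jensen's formula, each $L_s$ has $O(R)$ zeros in $D(0,R)$. Restrict $a$ to a bounded interval. Consider the set of $a$ for which a zero of $L_0$ of modulus at most $2^j$ lies within $2^{-3j}$ of a translated zero of $L_1$. Its measure is $O(2^{2j}2^{-3j})$. The Borel–Cantelli lemma gives (6) with $p=3$. ∎

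**Verification of Example 3.** The argument is that of Pólya (1918). With $f(\theta)=e^{-\theta^2/2}$, put $F(t)=L_0(it)=\int_0^1f(\theta)\cos(t\theta)\,d\theta$. Two integrations by parts give
$$t^2F(t)=f(1)\,t\sin t+f'(1)\cos t-\int_0^1f''(\theta)\cos(t\theta)\,d\theta .$$
We have $f''<0$ on $(0,1)$ and $\int_0^1|f''|=|f'(1)|$. So $F(j\pi)$ has sign $(-1)^{j+1}$ for $j\ge1$, while $F((j+\frac12)\pi)$ has sign $(-1)^j$ for large $j$. The even function $F$ thus has at least $2j$ real zeros in $|t|<(j+\frac12)\pi$. Comparing $t^2F(t)$ with $f(1)t\sin t$ by Rouché's theorem shows that it has exactly $2j$ zeros there. ∎

**Proof of Theorem 2.** The map $h\mapsto g_s^h$ is linear and continuous on the finite-dimensional space $\mathcal V$, so $\mathcal K$ is closed and convex. For $h\in\mathcal K$ we have $\int g_0^h\,d\mu_0=L_0(0)$, hence $0\le h(y)\le e^{2\tau|y|}$ on $\mathbb R$. So $\mathcal K$ is compact. Elements of $\mathcal V$ are bounded on $\mathbb R$, so $\Phi$ is continuous.

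Let $Z$ be fair. By Lemma 2, $B\mapsto h^B$ is a $\mathcal V$-valued measure. It is absolutely continuous with respect to the probability measure $\pi(B)=h^B(0)$, so $h^B=\int_Bh_q\,\pi(dq)$ for some $\mathcal V$-valued density $h_q$. Every average $h^B/\pi(B)$ lies in $\mathcal K$, and hence $h_q\in\mathcal K$ for $\pi$-almost every $q$. Moreover $\int h_q\,\pi(dq)\equiv1$, and
$$\mathbb E\mathcal L(Z,Y)=\int\mathbb E[h_q(Y)\mathcal L(q,Y)]\,\pi(dq)\ge\int\Phi(h_q)\,\pi(dq).$$

The graph of $\Phi$ over $\mathcal K$ is a compact connected subset of an affine space of dimension $d+1$. By Fenchel's refinement of Carathéodory's theorem, each point of its convex hull is a convex combination of $d+1$ of its points. So the minimum in (7) exists and is at most $\mathbb E\mathcal L(Z,Y)$.

Conversely, $\sum\pi_jh_j\equiv1$ implies $\sum\pi_jg_s^{h_j}=1$, so the stated predictor is well defined. Given $(Y,S)$, it selects index $j$ with probability $\pi_jh_j(Y)$. It is therefore fair, and its risk is (7). ∎

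The upper bound in Theorem 3 needs two more lemmas.

**Lemma 3.** Under Assumption 3, for large $R$ there are holomorphic functions $U_0,U_1$ on $D(0,R)$ with $U_0L_0+U_1L_1=1$ and $|U_0|,|U_1|\le e^{CR}$.

*Proof.* Let $|z|\le R$. By (6), for at least one $s\in\{0,1\}$ the point $z$ is at distance at least $cR^{-p}$ from the zeros of $L_s$. We claim that $|L_s(z)|\ge e^{-CR}$ for this $s$.

Put $r=R^{2/3}$. By Lemma 1, some $z_1\in D(z,r)$ has $W_s(z_1)\le CR^2/r^2=Cr$. On $D(z_1,4r)$ we then have
$$|L_s|\le e^{4\tau r}L_s(\operatorname{Re}z_1)\le e^{Cr}|L_s(z_1)|.$$
By Jensen's formula, $L_s$ has at most $Cr$ zeros in $D(z_1,2r)$. Let $b$ be their Blaschke product for that disc. The function $f=L_s/\{L_s(z_1)b\}$ has no zeros in the disc, and satisfies $|f|\le e^{Cr}$ and $|f(z_1)|\ge1$. Harnack's inequality gives $|f(z)|\ge e^{-Cr}$. Each factor of $b(z)$ has modulus at least $cR^{-p}/(4r)$. Hence
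$$|L_s(z)|\ge e^{-Cr\log R}L_s(\operatorname{Re}z_1)\ge e^{-CR},$$
as claimed.

Set $\varphi_s=\overline{L_s}/(|L_0|^2+|L_1|^2)$, so that $\varphi_0L_0+\varphi_1L_1=1$. On $D(0,R)$, the functions $L_s$, $L_s'$, $\varphi_s$ and $\bar\partial\varphi_s$ are bounded by $e^{CR}$. Let $v$ be the Cauchy transform over this disc of $\varphi_0\bar\partial\varphi_1-\varphi_1\bar\partial\varphi_0$. Then $\bar\partial v$ equals that function, and $|v|\le e^{CR}$. Take
$$U_0=\varphi_0+vL_1,\qquad U_1=\varphi_1-vL_0 .$$
The identity $L_0\bar\partial\varphi_0+L_1\bar\partial\varphi_1=0$ gives $\bar\partial U_0=\bar\partial U_1=0$. ∎

**Lemma 4.** Let $k\ge2$ be an integer. Let $E$ be entire, with $|E(z)|\le Ce^{2\tau|z|}$ and $\int_{-1}^1|E|\le Ck^{-k}$. Then $|E|\le(C'R/k)^k$ on $D(0,R)$ for $1\le R\le k/2$, where $C'$ depends only on $C$ and $\tau$.

*Proof.* Let $P$ be the Taylor polynomial of $E$ of degree $k-1$. Cauchy's estimates on $|z|=k$ give $|E-P|\le2Ce^{2\tau k}(R/k)^k$ for $|z|\le R$. Taking $R=1$ yields $\int_{-1}^1|P|\le(C''/k)^k$.

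The Legendre polynomial of degree $j$ is bounded by $1$ on $[-1,1]$ and by $(3R)^j$ on $D(0,R)$. Expanding $P$ in this basis gives $|P|\le k^2(3R)^k\int_{-1}^1|P|$ on $D(0,R)$. Adding the two bounds proves the lemma. ∎

**Proof of Theorem 3.** Put $\rho_s(t)=\mathbb E\rho(t+\sigma_s\xi)$. This function is smooth, tends to infinity at $\pm\infty$, and has $\rho_s''>0$. Also $\mathcal R(Z)=\mathbb E\rho_S(M-Z)$. In particular $q^\circ$ is unique, and $\mathcal R(q)-\mathcal R(q^\circ)\ge c(q-q^\circ)^2$ for $q$ in any fixed compact interval.

*Upper bound.* Suppose $\Delta(Z)\le\varepsilon$. Let $k$ be the largest integer with $k^k\le1/\varepsilon$, so that $k\asymp\log(1/\varepsilon)/\log\log(1/\varepsilon)$. Put $R=\kappa k$, where the small constant $\kappa$ is fixed in Step 2. We show that $\mathcal R(Z)\ge\mathcal R(q^\circ)-C/R^2$.

*Step 1: Discretization.* Since $M$ is bounded, the minimizers of $q\mapsto\rho_S(M-q)$ lie in a fixed compact interval. Clipping $Z$ to this interval increases neither $\mathcal R$ nor $\Delta$. Rounding up to a grid of mesh $R^{-2}$ does not increase $\Delta$, and changes $\mathcal R$ by at most $CR^{-2}$.

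We may therefore assume that $Z$ takes values $q_1,\dots,q_J$ in a fixed compact interval, with $J\le CR^2$. Write
$$N_{s,j}=N_s^{\{q_j\}},\qquad h_{s,j}=N_{s,j}/L_s,\qquad E_{s,j}=N_{s,j}L_0-N_{0,j}L_s .$$
Then $\mathbb E|h_{s,j}(Y)-h_{0,j}(Y)|\le2\varepsilon$. The density of $Y$ is bounded below on $[-1,1]$, so $\int_{-1}^1|E_{s,j}|\le Ck^{-k}$.

*Step 2: Removing the poles.* Lemma 4 gives $|E_{s,j}|\le(C\kappa)^{R/\kappa}$ on $D(0,R)$. For small $\kappa$, this is below $e^{-C_1R}$ for any prescribed $C_1$. Set $\delta=1/(JR^2)$. By Lemma 3 and the bound $L_s(x)\ge ce^{-\tau|x|}$, we can fix $\kappa$ so that
$$|U_1(z)E_{1,j}(z)|\le\delta L_0(\operatorname{Re}z)\ \text{ on }D(0,R),\qquad |h_{s,j}-h_{0,j}|\le\delta\ \text{ on }(-R,R).$$
The holomorphic functions $H_j=U_0N_{0,j}+U_1N_{1,j}$ satisfy $L_0H_j=N_{0,j}+U_1E_{1,j}$. Since $\sum_j|N_{0,j}(z)|\le L_0(\operatorname{Re}z)$, it follows that
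$$|H_j-h_{0,j}|\le\delta\ \text{ on }(-R,R),\qquad \sum_j|H_j|\le2e^{W_0}\ \text{ on }D(0,R).$$
The function $\log\sum_j|H_j|$ is subharmonic. Averaging over discs of radius $R/2$ and using Lemma 1 gives $\sum_j|H_j|\le C$ on $D(0,R/2)$.

Put $b_j=2\delta+\sup_{D(0,R/4)}|H_j|$. This supremum is at most four times the average of $|H_j|$ over $D(0,R/2)$. Hence $\sum_jb_j\le C$.

*Step 3: A Hellinger bound.* Let $G_j=\operatorname{Re}H_j+2\delta$. On $[-R/8,R/8]$ we have $0<G_j\le b_j$, and Cauchy's estimate gives $|G_j''|\le128b_j/R^2$. For $|y|\le R/16$, take $t=(R/16)\sqrt{G_j(y)/b_j}$. Taylor's formula gives
$$0\le\min_\pm G_j(y\pm t)\le\tfrac54G_j(y)-t|G_j'(y)| .$$
Thus $|(\sqrt{G_j})'|\le10\sqrt{b_j}/R$ on $[-R/16,R/16]$. On the same interval, $|\sqrt{G_j}-\sqrt{h_{s,j}}|\le2\sqrt\delta$.

Put $\pi_j=h_{0,j}(0)$ and $e_{s,j}=\sqrt{h_{s,j}}-\sqrt{\pi_j}$. We obtain
$$\sum_je_{s,j}(y)^2\le C(1+y^2)/R^2 \tag{12}$$
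for $|y|\le R/16$. The left side never exceeds $2$, so (12) holds for all real $y$.

*Step 4: The risk.* Let $\ell_j(y)=\rho(y-q_j)-\rho(y-q^\circ)$ and $v=\sum_j\pi_j(q_j-q^\circ)^2$. Then $|\ell_j(y)|\le C|q_j-q^\circ|(1+|y|)^C$. Expand $h_{s,j}=\pi_j+2\sqrt{\pi_j}\,e_{s,j}+e_{s,j}^2$. The Cauchy–Schwarz inequality and (12) give
$$\mathcal R(Z)-\mathcal R(q^\circ)=\mathbb E\sum_jh_{S,j}(Y)\ell_j(Y)\ge cv-\frac{C\sqrt v}{R}-\frac C{R^2}\ge-\frac{C'}{R^2}.$$

*Lower bound.* Let $w=\frac14\min_s(\theta_s^+-\theta_s^-)$. For an integer $k\ge1$, define
$$\omega(x)=\sin\{2k\arcsin(x/w)\}\,\mathbf 1\{|x|\le w\},$$
and let $\omega_+$ and $\omega_-$ be its restrictions to $x>0$ and $x<0$. Substitute $x=w\sin\varphi$. Orthogonality of trigonometric functions shows that $\int x^j\omega(x)\,dx=0$ for $0\le j\le2k-2$. Two integrations by parts evaluate $\widehat\omega_+(y)=w\int_0^{\pi/2}\sin(2k\varphi)e^{wy\sin\varphi}\cos\varphi\,d\varphi$. Together these give, for real $y$,
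$$|\widehat\omega(y)|\le\frac{2w(w|y|)^{2k-1}e^{w|y|}}{(2k-1)!},\qquad \Big|\widehat\omega_+(y)-\frac w{2k}\Big|\le\frac{C(1+y^2)e^{w|y|}}{k^2}. \tag{13}$$

Let $\bar\theta_s$ be the midpoint of $[\theta_s^-,\theta_s^+]$. Split the distributional derivative of $m_s$ as $m_s'=\alpha_s+\beta_s$, where $\alpha_s$ is carried by $(-\infty,\bar\theta_s]$ and $\beta_s$ by $(\bar\theta_s,\infty)$. Then
$$|\omega_+*\alpha_s(\theta)|\le V_s^-(\theta)\,\mathbf 1\{\theta\le\bar\theta_s+w\}\le Cm_s(\theta)\quad\text{a.e.}$$
The last step uses (9) and $V_s^+(\bar\theta_s+w)>0$. Symmetrically, $|\omega_-*\beta_s|\le Cm_s$. So there is $c_0>0$, independent of $k$, such that
$$g_s=c_0(\omega_-*\beta_s-\omega_+*\alpha_s)/m_s$$
satisfies $|g_s|\le1$.

Draw a sign $\chi\in\{-1,1\}$ with $\mathbb E[\chi\mid X,S]=g_S(\Theta)$. Since $\widehat\alpha_s(y)+\widehat\beta_s(y)=-yL_s(y)$,
$$\mathbb E[\chi\mid Y=y,S=s]=c_0\,y\,\widehat\omega_+(y)+c_0\eta_s(y),\qquad \eta_s=\widehat\omega\,\widehat\beta_s/L_s . \tag{14}$$
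The first term does not depend on $s$. For the second, $|\widehat\beta_s(y)|/L_s(y)\le Ce^{2\tau|y|}$ and $\mathbb E|Y|^{2j}\le(Cj)^j$. So (13) and the Cauchy–Schwarz inequality give, for each fixed $u\ge0$,
$$\mathbb E\big[(1+|Y|)^u|\eta_s(Y)|\big]\le(C_u/k)^{k-1/2}. \tag{15}$$

Let $Z=q^\circ+t\chi$ with $0<t\le1$. By (14) and (15), $\Delta(Z)\le\varepsilon$ for some $k\asymp\log(1/\varepsilon)/\log\log(1/\varepsilon)$.

Let $\psi(y)=\rho'(y-q^\circ)$, using the right derivative. This function is nondecreasing and nonconstant, with $\mathbb E\psi(Y)=0$. Hence $\mathbb E[Y\psi(Y)]>0$. By (13)–(15), for large $k$,
$$\mathbb E[\chi\psi(Y)]=\frac{c_0w}{2k}\,\mathbb E[Y\psi(Y)]+O(k^{-2})\ge\frac ck .$$
Also $\mathbb E[\chi\psi(Y)]=\mathbb E[\chi\rho_S'(M-q^\circ)]$. Taylor expansion of $\rho_S$ now gives $\mathcal R(Z)\le\mathcal R(q^\circ)-ct/k+Ct^2$. Choosing $t$ to be a small multiple of $1/k$ gives $\Gamma(\varepsilon)\ge c/k^2$. ∎

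**Proof of Corollary 1.** Part 1 is Theorem 3 with $\varepsilon=n^{-\gamma}$.

For part 2, take the two-valued predictor with $\varepsilon=1/(Kn^2)$. Form a second law of $(Z,S,Y)$ by keeping the law of $(S,Y)$ and drawing $Z$ from $F_0(\cdot\mid Y)$ in every group. This law satisfies $Z\perp S\mid Y$, and is within total variation distance $K\varepsilon$ of the first. The two $n$-fold products are therefore within distance $1/n$. ∎

### A.2 Extension to unbounded latent variables

In the Gaussian model, $L_s$ is entire whatever the law of $M$, and $\log L_s(x)\le x^2/(2\sigma_s^2)$ for real $x$.

Impossibility fails if $M=f^*(X,S)$ is nondegenerate Gaussian in each group. In that case $M$ given $(Y,S)$ is Gaussian, with mean affine in $Y$ and variance depending only on $S$. A group-wise affine map of $M$, plus independent Gaussian noise, then gives $Z\mid Y,S\sim N(Y,v)$ for a common $v$. The next result shows that, without common zeros, such exceptions require fast Fourier decay of $\mu_s$ in every group.

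**Theorem 4.** Consider the Gaussian model with $M$ possibly unbounded. Suppose there is no common zero and
$$\int_{\mathbb R}\frac{\log|L_0(it)|}{1+t^2}\,dt>-\infty . \tag{16}$$
Then every fair predictor is independent of $(\Theta,S,Y)$.

Condition (16) holds if $M$ is bounded on one side in group $0$, since $L_0$ times an exponential is then bounded in a half-plane. It also holds if $M$ has a Laplace distribution in that group, since $|L_0(it)|\asymp t^{-2}$ for large $t$.

*Proof.* Identity (5) holds by analytic continuation, so $h=N_0^B/L_0$ is entire. The function $u=\log^+|h|$ is continuous and subharmonic. It vanishes on $\mathbb R$ and satisfies $u\le W_0$. As in Lemma 2 and Theorem 1, it suffices to prove $u(z)=o(|z|)$.

Let $\Lambda(x)=\log L_0(x)$, a convex function. Subharmonicity of $\log|L_0|$ gives, for real $x$,
$$\int_{D(x,r)}W_0\,dA\le\int_{D(x,r)}\{\Lambda(\operatorname{Re}z)-\Lambda(x)\}\,dA\le\pi r^3\{\Lambda'(x+r)-\Lambda'(x-r)\}. \tag{17}$$
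Convexity and the quadratic bound give $|\Lambda'(x)|\le C(1+|x|)$. Hence $u(z)\le C(1+|z|^2)$.

By (16), the Poisson integral $v$ of $t\mapsto u(it)$ in the right half-plane is finite. We claim that $u\le v$ in the first quadrant. We follow the Phragmén–Lindelöf argument of Heins (1946).

In the variable $w=z^2$, the function $u-v$ is subharmonic in the upper half-plane, nonpositive on its boundary, and at most $C(1+|w|)$. For the half-disc of radius $r$, the Poisson kernel at a fixed $w$ is asymptotic to $(2/\pi r)\operatorname{Im}w\,\sin\varphi$ on the arc $re^{i\varphi}$, uniformly in $\varphi$. Hence $\gamma=\sup(u-v)/\operatorname{Im}w$ is finite.

Suppose $\gamma>0$. The function $G=\gamma\operatorname{Im}w-(u-v)$ is nonnegative and superharmonic. The same kernel gives
$$\limsup_{r\to\infty}\frac1r\int_0^\pi G(re^{i\varphi})\sin\varphi\,d\varphi\le\frac\pi2\inf_w\frac{G(w)}{\operatorname{Im}w}=0 .$$
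Return to the variable $z$. Since $W_0\ge u-v=\gamma\operatorname{Im}(z^2)-G$, every compact subset $\Omega$ of the open quadrant satisfies
$$\liminf_{R\to\infty}R^{-4}\int_{R\Omega}W_0\,dA\ge\gamma\int_\Omega\operatorname{Im}(z^2)\,dA . \tag{18}$$

Split $[1,2]$ into $J$ intervals of length $2r=1/J$. Let $\Omega$ be the part above height $r/2$ of the closed discs having these intervals as diameters. The right side of (18) is at least $c\gamma r^2$. By (17) and telescoping, the left side is at most
$$\limsup_{R\to\infty}\pi r^3\{\Lambda'(2R)-\Lambda'(R)\}/R\le Cr^3 .$$
This is a contradiction for large $J$, so the claim holds.

By conjugation and reflection, $u(x+it)\le v(|x|+it)$ in the whole plane. Integrating the Poisson kernel yields
$$\int_{D(0,R)}u\,dA\le CR^3\int_{\mathbb R}\frac{u(it)}{R^2+t^2}\,dt=o(R^3),$$
by (16) and dominated convergence. The sub-mean-value inequality now gives $u(z)=o(|z|)$. ∎
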